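\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\term}[1]{{\textit{\textbf{#1}}}}

\begin{document}
\baselineskip 16pt

\title[The positive commutator problem]
      {A counterexample to the\\ positive commutator problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We construct a positive compact quasinilpotent operator on a
  uniformly convex Banach lattice which is not the commutator of two
  positive operators one of which is compact. It is not even dominated
  by such a commutator. The lattice can be taken $p$-convex and
  $q$-concave for all $p<2<q$.
\end{abstract}

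\maketitle

The study of positive commutators of positive operators on Banach
lattices goes back to Bra\v ci\v c, Drnov\v sek, Farforovskaya, Rabkin,
and Zem\'anek~\cite{BDFRZ}. They proved that if $A$ and $B$ are positive
compact operators and $AB-BA\geq 0$, then $AB-BA$ is quasinilpotent.
Drnov\v sek~\cite{Drnovsek} and Gao~\cite{Gao} showed that it suffices
for one of $A$ and $B$ to be compact. The converse has remained open,
see the problem list~\cite{MRV}: {\it is every positive compact
quasinilpotent operator on a Banach lattice of the form $AB-BA$, where
$A$ and $B$ are positive and one of them is compact?} This is true in
finite dimensions. Drnov\v sek and Kandi\'c~\cite{DK} proved that on a
large class of lattices every positive compact operator is a commutator
of two positive operators, if no compactness is required of the factors.
In this note we answer the question in the negative. The counterexample
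lives on a lattice whose convexity and concavity indices are those of
$\ell_r$, for any prescribed $1<r<\infty$. It is built from directed
graphs in which one arrow joins two vertices of nearly the same colour,
in a one-sided sense, however the vertices are coloured by points of a
square. The colours will be the diagonal entries of $A$ and $B$. A link
between norm estimates for commutators and partitions of the index set
of a matrix appears, in a different setting, in~\cite{JOS}.

We work with real Banach lattices. The complex case follows by
complexification, which does not change the positive operators. Every
lattice below has a finite or infinite normalized basis $(e_j)$ and is
ordered coordinatewise. We write $T_{ij}$ for the $i$-th coordinate of
$Te_j$, so that $0\leq T_{ij}\leq\norm{T}$ if $T$ is positive. We call
$T$ \term{lower triangular} if $T_{ij}=0$ for $i<j$, and \term{strictly
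lower triangular} if $T_{ij}=0$ for $i\leq j$. The indicator of a set
$Y$ is denoted by $\one_Y$, and all logarithms are natural. Recall that
a lattice is $p$-convex, respectively $q$-concave, with constant $c$ if
\begin{displaymath}
  \Bigl\|\Bigl(\sum\abs{y_i}^p\Bigr)^{\frac1p}\Bigr\|\leq
  c\Bigl(\sum\norm{y_i}^p\Bigr)^{\frac1p},\quad\text{respectively}\quad
  \Bigl(\sum\norm{y_i}^q\Bigr)^{\frac1q}\leq
  c\Bigl\|\Bigl(\sum\abs{y_i}^q\Bigr)^{\frac1q}\Bigr\|,
\end{displaymath}
for all finite families $(y_i)$. We refer to~\cite{LT} for these notions.

\medskip

We start with a variant of the results of~\cite{Drnovsek,Gao}.
\begin{enumerate}
\item[(T)] {\it Let $A$ and $B$ be positive, one of them compact, and
  let $Q=AB-BA$. If $Q\geq 0$ and $Q_{j+1,j}>0$ for every $j$, then $A$
  and $B$ are lower triangular.}
\end{enumerate}
Put $D=A+B$, and say that $j$ leads to $i$ if $(D^l)_{ij}>0$ for some
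$l\geq 0$. This relation is transitive. Since $Q\leq AB\leq D^2$, every
index leads to all larger ones. Suppose that $D_{ij}>0$ for some $i<j$.
Let $I$ be the set of all indices which lead to $i$ and to which $i$
leads. Then $I$ contains $i,i+1,\dots,j$. A chain of non-zero entries of
$D$ which starts and ends in $I$ stays in $I$. Therefore, compression to
the closed span of $\{e_l\mid l\in I\}$ respects all products of $A$ and
$B$. We replace the operators by their compressions. Now $Q\neq 0$, and
all entries of
\begin{displaymath}
  R=\sum_{l\geq 0}(tD)^l,\qquad\text{where } 0<t\norm{D}<1,
\end{displaymath}
are strictly positive.

Let $K$ be a compact one of $A$ and $B$. Then $DK-KD=\pm Q$, and in
particular $K\neq 0$. The operator $T=RKR$ is compact and has strictly
positive entries, so its spectral radius satisfies
$\rho\geq T_{ii}>0$. By the Krein--Rutman theorem (see,
e.g.,~\cite[Chapter~7]{AA}) there are a non-zero positive vector $y$ and
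a non-zero positive functional $f$ with $Ty=\rho y$ and $T^*f=\rho f$.
Since $R$ commutes with $D$, we get
\begin{displaymath}
  \pm f(RQRy)=f(DTy)-f(TDy)=0.
\end{displaymath}
This is impossible, because all entries of $RQR$ are strictly positive.
Hence $D$ is lower triangular, which proves~(T).

\medskip

Next we construct the graphs. Fix an integer $M\geq 2$ and put
\begin{displaymath}
  m=\lceil 16\log M\rceil,\qquad d=64M,\qquad \Delta=3md.
\end{displaymath}
Thus $\Delta=O(M\log M)$. We claim that there is a directed graph on a
finite linearly ordered set $V$, with $u<v$ for every arrow $u\to v$,
which has the following properties.
\begin{enumerate}
\item[(G1)] {\it There is at most one directed path from any vertex to
  any other.}
\item[(G2)] {\it Every vertex belongs to at most $\Delta$ arrows.}
\item[(G3)] {\it For any functions $a,b\colon V\to[0,1]$ there is an
  arrow $u\to v$ such that $a(v)-a(u)\leq\frac1M$ and
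  $b(u)-b(v)\leq\frac1M$.}
\end{enumerate}
We use the deletion method of Erd\H os~\cite{Erdos}. The arrows are
spread over all dyadic scales, as in the graphs of Erd\H os, Graham, and
Szemer\'edi~\cite{EGS}.

Let $n\geq d$ be a large integer. Let $V=\{0,1\}^m\times\{1,\dots,n\}$,
ordered lexicographically, and let $N=\abs{V}=2^mn$. For a binary word
$\sigma$ of length $\abs{\sigma}\leq m$, let $V_\sigma$ be the set of
vertices whose first component begins with $\sigma$. For every $\sigma$
with $\abs{\sigma}<m$, every $u\in V_{\sigma0}$, and every
$v\in V_{\sigma1}$, we draw the arrow $u\to v$ with probability
$d/\abs{V_{\sigma0}}$, all choices being independent. Every vertex has
expected degree $md$.

A \term{colouring} is a map $z\colon V\to\{1,\dots,M\}^2$. Let $W$ be
the set of ordered pairs of colours $\bigl((i,j),(i',j')\bigr)$ such
that $i'\leq i$ and $j'\geq j$. An arrow $u\to v$ is \term{bad} for $z$
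if $\bigl(z(u),z(v)\bigr)\in W$. If two colours lie on the same diagonal
$i+j=\mathrm{const}$, then in one of the two orders they form a pair in
$W$. There are fewer than $2M$ such diagonals. Hence, by the
Cauchy--Schwarz inequality, every positive measure $\nu$ on the set of
colours satisfies
\begin{equation}\label{eq:diag}
  (\nu\otimes\nu)(W)\geq\frac{\norm{\nu}^2}{4M},
\end{equation}
where $\norm{\nu}$ is its total mass.

Fix a colouring $z$. Let $\mu_\sigma$ be the distribution of the colour
of a uniformly chosen vertex of $V_\sigma$, so that
$\mu_\sigma=\frac12(\mu_{\sigma0}+\mu_{\sigma1})$. Put
$t_\sigma=\frac12\norm{\mu_{\sigma0}-\mu_{\sigma1}}_1$. Write $H$ for
entropy and $\mathrm{KL}$ for relative entropy. Pinsker's inequality
$\mathrm{KL}(\mu\,\|\,\mu')\geq\frac12\norm{\mu-\mu'}_1^2$ gives
\begin{multline*}
  H(\mu_\sigma)-\tfrac12H(\mu_{\sigma0})-\tfrac12H(\mu_{\sigma1})\\
  =\tfrac12\mathrm{KL}(\mu_{\sigma0}\,\|\,\mu_\sigma)+
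   \tfrac12\mathrm{KL}(\mu_{\sigma1}\,\|\,\mu_\sigma)
  \geq\tfrac12t_\sigma^2.
\end{multline*}
Multiply by $2^{-\abs{\sigma}}$ and sum over $\abs{\sigma}<m$. The left
side telescopes, and its sum is at most
$H(\mu_\varnothing)\leq2\log M$. Therefore
\begin{displaymath}
  \sum_{\abs{\sigma}<m}2^{-\abs{\sigma}}t_\sigma^2\leq4\log M\leq\frac m4.
\end{displaymath}
The numbers $2^{-\abs{\sigma}}/m$ add up to $1$. With respect to these
weights, the mean of $t_\sigma$ is at most $\frac12$, so the mean of
$(1-t_\sigma)^2$ is at least $\frac14$. The measure
$\mu_{\sigma0}\wedge\mu_{\sigma1}$ has mass $1-t_\sigma$. Applying
\eqref{eq:diag} to it, we see that the expected number of bad arrows is
\begin{displaymath}
  \sum_{\abs{\sigma}<m}d\,\abs{V_{\sigma1}}\,
  (\mu_{\sigma0}\otimes\mu_{\sigma1})(W)\geq
  \frac{dN}{2}\sum_{\abs{\sigma}<m}2^{-\abs{\sigma}}
  \frac{(1-t_\sigma)^2}{4M}\geq 2mN.
\end{displaymath}
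By Chernoff's bound, the probability that at most $mN$ arrows are bad
for $z$ does not exceed $e^{-mN/4}\leq M^{-4N}$. There are $M^{2N}$
colourings. So, with probability at least $\frac34$, every colouring has
more than $mN$ bad arrows.

Each arrow has probability at most $d/n$. Hence the expected number of
cycles of length at most $2^{m+1}$ in the underlying undirected graph is
at most $\sum_{l\leq2^{m+1}}(2^md)^l$. This bound does not depend on
$n$, and we choose $n$ so that it is at most $N/10$. The degree $\delta$
of a vertex is a sum of independent indicators with total mean $md$, so
$\mathbb E\,e^\delta\leq e^{(e-1)md}$. Since $te^{-t}$ decreases for
$t\geq1$, and $md\geq128$, we have
\begin{displaymath}
  \mathbb E\bigl(\delta\,\one_{\{\delta>\Delta\}}\bigr)\leq
  \Delta e^{-\Delta}\,\mathbb E\,e^\delta\leq
  3md\,e^{(e-4)md}\leq\tfrac1{10}.
\end{displaymath}
Delete one arrow from each cycle of length at most $2^{m+1}$, and delete
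all arrows at the vertices of degree greater than $\Delta$. The expected
number of deleted arrows is at most $N/5$. So, with probability at least
$\frac45$, fewer than $N$ arrows are deleted. Thus there is an outcome
in which every colouring still has a bad arrow after the deletions. We
fix the resulting graph.

It clearly satisfies (G2). A directed path has fewer than $2^m$ arrows,
because the first components of its vertices strictly increase. Two
different paths with the same endpoints would therefore produce an
undirected cycle of length less than $2^{m+1}$, and (G1) follows. To get
(G3), take a bad arrow for the colouring
\begin{displaymath}
  z(u)=\bigl(\max\{1,\lceil Ma(u)\rceil\},\
             \max\{1,\lceil Mb(u)\rceil\}\bigr).
\end{displaymath}

\medskip

We now turn this graph into an operator on a finite-dimensional lattice.
Fix $1<r<\infty$ and $0<\theta<1$, and choose an integer $s$ so large
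that
\begin{equation}\label{eq:s}
  2\abs{V}^2s^{\theta-1}\leq\frac1M.
\end{equation}
Let $X=\{1,\dots,s\}^V$. For $u\in V$, a \term{$u$-line} is an
$s$-element subset of $X$ obtained by fixing all coordinates except the
$u$-th. The $u$-lines partition $X$. If $u\neq u'$, then a $u$-line and
a $u'$-line have at most one common point. Let
$F=\mathbb R^{V\times X}$, with the unit vector basis $(e_{u,x})$, and
define a positive operator $G$ on $F$ by
\begin{displaymath}
  Ge_{u,x}=\sum_{v\colon u\to v}e_{v,x}.
\end{displaymath}
We enumerate the basis so that each fibre $V\times\{x\}$ is an interval,
ordered as $V$ is. Then $G$ is strictly lower triangular. For an
operator $T$ on $F$, let $T^x_{wu}$ be the $(w,x)$-th coordinate of
$Te_{u,x}$. We write $u\preceq w$ if there is a directed path from $u$
to $w$, possibly of length zero.

Call a vector a \term{generator} if it has the form
$G^j\one_{\{u\}\times L}$, where $j\geq0$, $u\in V$, and $L$ is a
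$u$-line. By (G1), this vector is the indicator of a subset of
$\{w\mid u\preceq w\}\times L$. Put
\begin{displaymath}
  \norm{y}_0=\inf\Bigl\{\sum_g t_g\Bigm| t_g\geq0,\
  \abs{y}\leq\sum_g t_gg\Bigr\},
\end{displaymath}
where $g$ runs over the generators. This is a lattice norm which
dominates the supremum norm, and $\norm{e_{u,x}}_0=1$. Since $G$ maps
generators to generators, it is a contraction for $\norm{\cdot}_0$.
Observe that
\begin{equation}\label{eq:line}
  \sum_{x\in L}\abs{y(w,x)}\leq\norm{y}_0
  \quad\text{if $u\not\preceq w$ and $L$ is a $u$-line.}
\end{equation}
Indeed, it is enough to check this for a generator
$y=G^j\one_{\{u'\}\times L'}$. If the sum is not zero, then
$u'\preceq w$. Hence $u'\neq u$, and $\abs{L\cap L'}\leq1$.

We equip $F$ with the Calder\'on product~\cite{Calderon} of
$\norm{\cdot}_0$ and the $\ell_r$-norm. This is the lattice norm
$\norm{\cdot}$ whose closed unit ball consists of all $y$ such that
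\begin{equation}\label{eq:ball}
  \abs{y}\leq\alpha^{1-\theta}\beta^\theta\quad\text{for some }
  \alpha,\beta\geq0\text{ with }\norm{\alpha}_0\leq1
  \text{ and }\norm{\beta}_r\leq1.
\end{equation}
It dominates the supremum norm, and the basis is normalized. By (G2),
all row and column sums of $G$ are at most $\Delta$, so that
$\norm{G\beta}_r\leq\Delta\norm{\beta}_r$. H\"older's inequality gives
$G(\alpha^{1-\theta}\beta^\theta)\leq(G\alpha)^{1-\theta}(G\beta)^\theta$,
and therefore
\begin{equation}\label{eq:G}
  \norm{G}\leq\Delta^\theta.
\end{equation}

The lattice $F$ is $p_\theta$-convex and $q_\theta$-concave, both with
constant $1$, where
\begin{displaymath}
  \frac1{p_\theta}=1-\theta+\frac\theta r,\qquad q_\theta=\frac r\theta.
\end{displaymath}
This is standard, and we recall the argument, writing $p=p_\theta$ and
$q=q_\theta$. Suppose that
$\abs{y_i}\leq t_i\alpha_i^{1-\theta}\beta_i^\theta$, where $\alpha_i$
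and $\beta_i$ are as in~\eqref{eq:ball}, $t_i\geq0$, and $\sum t_i^p=1$.
By H\"older's inequality,
\begin{displaymath}
  \Bigl(\sum\abs{y_i}^p\Bigr)^{\frac1p}\leq
  \Bigl(\sum t_i^p\alpha_i\Bigr)^{1-\theta}
  \Bigl(\sum t_i^p\beta_i^r\Bigr)^{\frac\theta r},
\end{displaymath}
so the left side has norm at most $1$. Next, suppose that
$y=\bigl(\sum\abs{y_i}^q\bigr)^{1/q}$ satisfies~\eqref{eq:ball}. Write
$\abs{y_i}=\lambda_iy$, where $\lambda_i\geq0$ and $\sum\lambda_i^q\leq1$
coordinatewise. Then
$\abs{y_i}\leq\alpha^{1-\theta}(\lambda_i^{1/\theta}\beta)^\theta$,
whence
$\sum\norm{y_i}^q\leq\sum\norm{\lambda_i^{1/\theta}\beta}_r^r\leq1$.
Note that $1<p_\theta<r<q_\theta<\infty$, and that both exponents tend
monotonically to $r$ as $\theta$ increases to $1$.

The norm was chosen to make the entries of a positive operator small, on
average, whenever they do not follow a directed path. Let
$u\not\preceq w$, and let $L$ be a $u$-line. Then
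$\norm{\one_{\{u\}\times L}}\leq s^{\theta/r}$. Also, \eqref{eq:line},
\eqref{eq:ball}, and H\"older's inequality show that
\begin{displaymath}
  \sum_{x\in L}\abs{y(w,x)}\leq s^{\theta(1-1/r)}\norm{y}
  \quad\text{for all }y\in F.
\end{displaymath}
Applying this to $y=T\one_{\{u\}\times L}$ for a positive operator $T$,
we get $\sum_{x\in L}T^x_{wu}\leq s^\theta\norm{T}$. Summing over all
$u$-lines yields
\begin{equation}\label{eq:small}
  \frac1{\abs{X}}\sum_{x\in X}T^x_{wu}\leq s^{\theta-1}\norm{T}
  \quad\text{whenever }T\geq0\text{ and }u\not\preceq w.
\end{equation}

This leads to the following estimate.
\begin{enumerate}
\item[(C)] {\it If $A$ and $B$ are positive lower triangular operators
  on $F$ and $AB-BA\geq cG$ for some $c>0$, then
  $c\leq3\norm{A}\norm{B}/M$.}
\end{enumerate}
By homogeneity we may assume that $\norm{A}=\norm{B}=1$, so that all
entries of $A$ and $B$ lie in $[0,1]$. By \eqref{eq:small}
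and~\eqref{eq:s}, there is $x\in X$ such that
\begin{equation}\label{eq:fibre}
  \sum_{u\not\preceq w}\bigl(A^x_{wu}+B^x_{wu}\bigr)\leq\frac1M,
\end{equation}
the sum being over all such pairs $(u,w)$. Since $V\times\{x\}$ is an
interval and the operators are lower triangular, we have
$(AB)^x=A^xB^x$ and $(BA)^x=B^xA^x$. Apply (G3) to the functions
$a(u)=A^x_{uu}$ and $b(u)=B^x_{uu}$, and let $u\to v$ be the resulting
arrow. Then
\begin{align*}
  c&\leq(A^xB^x-B^xA^x)_{vu}\\
   &\leq\bigl(a(v)-a(u)\bigr)B^x_{vu}+\bigl(b(u)-b(v)\bigr)A^x_{vu}
     +\sum_{w\neq u,v}A^x_{vw}B^x_{wu}.
\end{align*}
Each of the first two terms is at most $\frac1M$. By (G1), the arrow
$u\to v$ is the only directed path from $u$ to $v$. Hence every
$w\neq u,v$ satisfies $u\not\preceq w$ or $w\not\preceq v$. In the first
case we bound $A^x_{vw}B^x_{wu}$ by $B^x_{wu}$, and in the second by
$A^x_{vw}$. These bounds are distinct terms of~\eqref{eq:fibre}, so the
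last sum is also at most $\frac1M$. This proves~(C).

\medskip

We are ready for the main result.

\begin{theorem}
  Let $1<r<\infty$. There exist a uniformly convex and uniformly smooth
  Banach lattice $E$ with a basis of atoms, which is $p$-convex and
  $q$-concave whenever $1\leq p<r<q<\infty$, and a positive compact
  quasinilpotent operator $C$ on $E$ with the following property. There
  are no positive operators $A$ and $B$ on $E$, one of them compact,
  such that
  \begin{displaymath}
    AB-BA\geq C.
  \end{displaymath}
  In particular, $C$ is not the commutator of two such operators.
\end{theorem}

\begin{remark}
  By~\cite{Drnovsek,Gao}, every positive operator dominated by such a
  commutator is quasinilpotent. Thus the theorem shows that this
  necessary condition is not sufficient for compact operators, even for
  domination. For $r=2$, the lattice $E$ has type $p$ and cotype $q$ for
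  all $p<2<q$, see~\cite[Section~1.f]{LT}.
\end{remark}

\begin{proof}
  For $k\geq1$ put $\theta_k=\frac{k}{k+1}$. Since $\Delta=O(M\log M)$
  and $\theta_k<1$, we can choose $M_k\geq2$ so large that the
  corresponding number $\Delta_k$ satisfies
  \begin{equation}\label{eq:Mk}
    \Delta_k^{\theta_k}\leq\frac{M_k}{k^2}.
  \end{equation}
  Let $F_k$ and $G_k$ be the lattice and the operator constructed above
  for $M_k$, $\theta_k$, and $r$. Put
  \begin{displaymath}
    E=\Bigl(\bigoplus_{k\geq1}F_k\Bigr)_{\ell_r}.
  \end{displaymath}
  List the basis of $F_1$ in the chosen order, then that of $F_2$, and
  so on. This gives a normalized basis $(e_j)$ of $E$ consisting of
  atoms. We regard $G_k$ as an operator on $E$ which vanishes on the
  other summands.

  Let $1\leq p<r<q<\infty$. For all but finitely many $k$ we have
  $p\leq p_{\theta_k}$ and $q\geq q_{\theta_k}$, so that $F_k$ is
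  $p$-convex and $q$-concave with constant~$1$
  by~\cite[Proposition~1.d.5]{LT}. The remaining summands are
  finite-dimensional. By Minkowski's inequality, $E$ is $p$-convex and
  $q$-concave. For $p=\min\{2,p_{\theta_1}\}$ and
  $q=\max\{2,q_{\theta_1}\}$ there are no exceptional summands, and both
  constants of $E$ equal $1$. A lattice which is $p$-convex and
  $q$-concave with constants $1$ for some $1<p\leq2\leq q<\infty$ is
  uniformly convex and uniformly smooth~\cite[Theorem~1.f.1]{LT}.

  Let $S$ be the nuclear operator on $E$ given by $Se_j=2^{-j}e_{j+1}$,
  and put
  \begin{displaymath}
    C=S+\sum_{k\geq1}\frac{k}{M_k}G_k.
  \end{displaymath}
  By \eqref{eq:G} and \eqref{eq:Mk}, the $k$-th term of the series has
  norm at most $\frac1k$. The terms have finite rank and act on
  different summands. Hence the series converges in norm, and $C$ is
  positive and compact. It is strictly lower triangular. If
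  $Cy=\lambda y$ for a non-zero vector $y$ in the complexification of
  $E$, then the first non-zero coordinate of $y$ shows that $\lambda=0$.
  Being compact, $C$ is therefore quasinilpotent.

  Suppose that $A$ and $B$ are positive, one of them is compact, and
  $AB-BA\geq C$. Since $C\geq S$, it follows from (T) that $A$ and $B$
  are lower triangular. Let $A_k$ and $B_k$ be their compressions to
  $F_k$. The basis of $F_k$ is an interval of the basis of $E$, so the
  compression of $AB-BA$ is $A_kB_k-B_kA_k$. Thus
  \begin{displaymath}
    A_kB_k-B_kA_k\geq\frac{k}{M_k}G_k.
  \end{displaymath}
  Now (C) gives $k\leq3\norm{A_k}\norm{B_k}\leq3\norm{A}\norm{B}$ for
  every $k$, a contradiction.
\end{proof}

\bigskip

The same argument shows that counterexamples are typical on $E$. Let
$\mathcal V$ be the norm closed cone of all positive compact strictly
lower triangular operators on $E$. Each of them is quasinilpotent. Let
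$U_k$ be the set of $T\in\mathcal V$ whose entries exceed $k/M_k$ at all
positions where $G_k$ has a non-zero entry. This set is open in
$\mathcal V$. For every $T\in\mathcal V$, the operator
$T+\frac{2k}{M_k}G_k$ belongs to $U_k$ and lies within $\frac2k$ of $T$.
So $\bigcup_{k\geq l}U_k$ is dense for every $l$. The sets
$\{T\in\mathcal V\mid T_{j+1,j}>0\}$ are open and dense as well. The last
paragraph of the proof applies to any operator which lies in all of the
latter sets and in infinitely many $U_k$. By Baire's theorem, {\it the
operators which are not dominated by a commutator of two positive
operators, one of them compact, contain a dense $G_\delta$ subset of
$\mathcal V$.}

Our construction needs $\theta<1$ in both \eqref{eq:s}
and~\eqref{eq:Mk}. It does not decide the problem for the spaces
$\ell_r$ and $L_r$ themselves.

\end{document}
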